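\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\tn}{\otimes}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\nset}{{\mathbf{N}^{(E)}}}
\newcommand{\Et}{\mathsf{Et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmnumber{#2. }\thmname{#1}.}
\newtheoremstyle{lettered}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmname{#1}\thmnote{ #3}.}
\theoremstyle{numfirst}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{lettered}
\newtheorem*{thmintro}{Theorem}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

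\title{Witt vectors and the Jacobian criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van der Kallen and Borger that Witt
vector functors of finite length preserve \'etale maps, and of Borger's
description of \'etale algebras over Witt vector rings by gluing data. Both
come from one lemma, which is proved by writing down generators and relations
and applying the Jacobian criterion. The argument covers all of Borger's
generalized Witt vectors, with entries in any algebra. It treats all primes at
once and uses no descent theorem, flatness criterion, or noetherian
approximation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime number and $A$ a (commutative) ring. The ring $W_n(A)$ of
$p$-typical Witt vectors $x=(x_0,\dots,x_n)$ maps to two simpler rings: to
$W_{n-1}(A)$ by forgetting $x_n$, and to $A$ by the last ghost component
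\[
  w_n(x)=x_0^{p^n}+px_1^{p^{n-1}}+\dots+p^nx_n .
\]
The kernel of the first map is a copy of $A$, on which $W_n(A)$ acts through
the second. So this kernel is both an ideal of $W_n(A)$ and a module over $A$,
like the conductor of a ring extension. This is so whether or not $A$ has
$p$-torsion. We will see that this observation and the congruence
$w_n\equiv w_{n-1}^p \bmod p$ are all one needs to know about Witt vectors in
order to prove the two main theorems of Borger~\cite{Borger}.

Those theorems concern more general functors $W_{R,E,n}$. Here $R$ is, for
example, a Dedekind domain, $E$ is a set of maximal ideals with finite residue
fields, and $n$ lies in $\nset=\bigoplus_E\mathbf{N}$. The $p$-typical, big,
and ramified Witt vectors are special cases. We work in the full generality
of~\cite{Borger}, and take from that paper only the definitions.

\medskip

The paper is arranged as follows.

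Section 1 recalls the definition of $W_{R,E,n}$ and establishes the two
properties above (\ref{pro:last-component}). It does this by giving Witt
components that make sense for any number of ideals, principal or not. So we
never localize $R$ or reduce to a single prime. For the classical Witt vectors
both properties are standard, and a reader interested only in that case can
start with the statement of~\ref{pro:last-component}.

Section 2 contains the main lemma (\ref{lem:main}). It gives conditions under
which a map $P\to Q$ of rings with conductor-like ideals is \'etale. The proof
presents $Q$ as a quotient of a polynomial ring over $P$ and checks the
Jacobian criterion with the snake lemma. Flatness of $Q$ over $P$ never has to
be verified.

Section 3 applies the lemma to gluing. Suppose $E=\{\m\}$ and $n\geq1$, and let
$A$ be an $R$-algebra. The map $w_n$ induces a map
$W_{R,E,n-1}(A)\to A/\m^nA$. Let $\mathsf{C}$ be the category of triples
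$(Q',B,\varphi)$, where $Q'$ is an \'etale $W_{R,E,n-1}(A)$-algebra, $B$ is an
\'etale $A$-algebra, and $\varphi$ is an isomorphism between their base changes
to $A/\m^nA$.

\begin{thmintro}[A]
\'Etale $W_{R,E,n}(A)$-algebras form a category equivalent, by base change, to
$\mathsf{C}$. When $A$ has no $\m$-torsion, the functor
$(Q',B,\varphi)\mapsto Q'\times_{B/\m^nB}B$ is a quasi-inverse.
\end{thmintro}

Section 4, which is independent of section 3, applies the lemma to the Witt
vector rings themselves. Here $E$ and $n$ are arbitrary.

\begin{thmintro}[B]
The functor $W_{R,E,n}$ takes \'etale maps of $R$-algebras to \'etale maps.
\end{thmintro}

These are theorems A and B of~\cite{Borger}. We prove both for any $E$ and any
finite truncation set, since that is the natural setting for the induction. The
descent and base-change statements that accompany them in~\cite{Borger} are
recovered in \ref{cor:descent} and~\ref{cor:base-change}.

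\medskip

For the big Witt vectors, theorem B is due to van der Kallen~\cite{vdK}, (2.4).
Langer--Zink~\cite{LZ}, proposition A.8, prove the $p$-typical case under a
nilpotence or $F$-finiteness hypothesis, which can be removed by noetherian
approximation (see \cite{BMS}, theorem 10.4). Gabber--Ramero~\cite{GR} and
Zelich~\cite{Zelich} have versions for weakly \'etale maps of almost rings.

Borger proves theorem A from Grothendieck's theorem on effective descent along
integral surjections, together with a comparison of descent data and gluing
data. For theorem B he reduces to one principal ideal, applies descent to the
image of $W_n(A)$ in $W_{n-1}(A)\times A$, and then deals with torsion by a
separate deformation argument. We keep his idea of an induction along the map
$W_n(A)\to W_{n-1}(A)\times A$, and his use of the fact that Frobenius is
bijective on geometric points. The descent theory and the deformation argument
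are both replaced by~\ref{lem:main}.

The closest precedent for that lemma is Milnor patching (\cite{Milnor}, \S2),
as developed by Ferrand~\cite{Ferrand}, th\'eor\`eme 2.2, and
Temkin--Tyomkin~\cite{TT}, \S3. Their results give the lemma when $P$ is a
fiber product of rings, which for Witt vectors is the torsion-free case. That
route patches flat modules, then descends finite generation and finite
presentation, and then tests \'etaleness on fibers. We do not use it. What is
offered here is the direct proof, which is shorter and allows torsion. In
section 1, the vectors $v_i(c,a)$ are modeled on those that
Cuntz--Deninger~\cite{CD} use to construct Witt vectors over $\bZ$. Induction
by removing a maximal element of a truncation set is a standard device; see
Hesselholt~\cite{Hesselholt}, \S1.

\tableofcontents

\section{Generalized Witt vectors and truncations}

In this section we recall the definition of the Witt vector functors and
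describe what happens when one component is removed. Later sections need only
the notation of \ref{sub:notation} and proposition~\ref{pro:last-component}.

\subsection{}\label{sub:notation} \emph{Notation.}
Let $R$ be a ring and $(\m_\alpha)_{\alpha\in E}$ a family of pairwise coprime
ideals. As in~\cite{Borger}, each $\m_\alpha$ is either the unit ideal or a
finitely presented maximal ideal with finite residue field whose local ring is
a discrete valuation ring. In either case it is an invertible $R$-module. Let
$q_\alpha$ be the cardinality of $R/\m_\alpha$.

Order $\nset$ componentwise, and write $\alpha$ also for its $\alpha$-th basis
vector. For $i\in\nset$, put $\m^i=\prod\m_\alpha^{i_\alpha}$ and
$q^i=\prod q_\alpha^{i_\alpha}$. The ideal $\m^i$ is the tensor product of its
factors, and so it is finitely generated and projective. Fix a dual basis for
it, that is, finitely many elements $c_{ik}\in\m^i$ and linear maps
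$\lambda_{ik}\colon\m^i\to R$ such that $c=\sum_k c_{ik}\lambda_{ik}(c)$ for
all $c\in\m^i$. For any $R$-module $M$, we get maps
$\lambda_{ik}\colon\m^i\tn_RM\to M$ satisfying
$y=\sum_kc_{ik}\tn\lambda_{ik}(y)$.

An $R$-algebra $A$ is \emph{$E$-flat} if each map $\m_\alpha\tn_RA\to A$ is
injective. Then each map $\m^i\tn_RA\to A$ is injective too.

A \emph{truncation set} is a finite subset $S\subseteq\nset$ such that
$i\leq j\in S$ implies $i\in S$. An example is $[0,n]=\{i\mid i\leq n\}$.
Removing a maximal element from a truncation set leaves a truncation set.

\subsection{}\label{sub:definition} \emph{Definition of $W_S$.}
Let $A$ be $E$-flat. The product ring $A^{\nset}$ has shift endomorphisms
$\psi_\alpha$, given by $\psi_\alpha(a)_j=a_{j+\alpha}$. Call a sub-$R$-algebra
$U$ a \emph{$\Lambda$-subring} if it is stable under the shifts and
\begin{equation}\label{eq:frobenius}
  \psi_\alpha(a)\equiv a^{q_\alpha} \bmod \m_\alpha U
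  \qquad (a\in U,\ \alpha\in E).
\end{equation}
Both sides define $R$-algebra maps $U\to U/\m_\alpha U$, so the congruence can
be checked on generators. In particular, all the $\Lambda$-subrings together
generate a largest one, $W(A)$. For a truncation set $S$, let $W_S(A)$ be the
image of $W(A)$ in $A^S$. The projections $w_j\colon W_S(A)\to A$, for
$j\in S$, are the \emph{ghost components}.

We will see in \ref{pro:components} that this functor on $E$-flat algebras is
represented by a flat $R$-algebra $\Lambda_S$. For an arbitrary $R$-algebra
$A$, one then defines $W_S(A)$ to be the set of $R$-algebra maps
$\Lambda_S\to A$. Since the tensor powers of $\Lambda_S$ are flat, Yoneda's
lemma extends the $R$-algebra structure, the ghost components, and the
restriction maps $W_S\to W_{S'}$ for $S'\subseteq S$ to all $A$. The functor
$W_{R,E,n}$ is $W_{[0,n]}$.

\begin{lemma}\label{lem:vectors}
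Let $A$ be $E$-flat.
\begin{enumerate}
\item For $i\in\nset$, $c\in\m^i$, and $a\in A$, let $v_i(c,a)\in A^{\nset}$ be
  the vector whose $j$-th entry is $ca^{q^{j-i}}$ if $j\geq i$ and is $0$
  otherwise. Then $v_i(c,a)\in W(A)$.
\item If $a\in W(A)$ and $a_j=0$ for all $j<n$, then $a_n\in\m^nA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We show that the additive span $U$ of these vectors is a
$\Lambda$-subring. It is a sub-$R$-algebra, because $v_i(c,a)$ is $R$-linear in
$c$, because $1=v_0(1,1)$, and because
\[
  v_i(c,a)\,v_{j}(d,b)=v_l\big(cd,\,a^{q^{l-i}}b^{q^{l-j}}\big),
  \qquad l=\sup(i,j).
\]
Let $v=v_i(c,a)$. Then $v^{q_\alpha}=v_i(c^{q_\alpha},a^{q_\alpha})$ and
\[
  \psi_\alpha(v)=
  \begin{cases}
    v_i(c,a^{q_\alpha}) & \text{if } i_\alpha=0,\\
    v_{i-\alpha}(c,a)   & \text{if } i_\alpha>0.
  \end{cases}
\]
So $U$ is stable under the shifts. To check (\ref{eq:frobenius}) for $v$, we
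may assume $\m_\alpha\neq R$. If $i_\alpha=0$, it holds because
$c-c^{q_\alpha}\in\m_\alpha\cap\m^i=\m_\alpha\m^i$. If $i_\alpha>0$, both sides
lie in $\m_\alpha U$, because $c\in\m_\alpha\m^{i-\alpha}$ and
$c^{q_\alpha}\in\m_\alpha\m^i$.

(b): We use induction on $n$, the case $n=0$ being trivial. Choose $\alpha$
with $n_\alpha>0$, and choose $y\in\m_\alpha\tn_RW(A)$ mapping to
$\psi_\alpha(a)-a^{q_\alpha}$. For $j<n-\alpha$, the $j$-th entry
$y_j\in\m_\alpha\tn_RA$ maps to $a_{j+\alpha}-a_j^{q_\alpha}=0$, and so
$y_j=0$. Hence the vectors $b_k=\lambda_{\alpha k}(y)\in W(A)$ vanish at all
$j<n-\alpha$, and by induction $(b_k)_{n-\alpha}\in\m^{n-\alpha}A$. Therefore
\[
  a_n=a_n-a_{n-\alpha}^{q_\alpha}=\sum_kc_{\alpha k}\,(b_k)_{n-\alpha}\in\m^nA.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{pro:components}
For $E$-flat $A$, the formulas
\begin{equation}\label{eq:witt}
  w_j(x)=\sum_{i\leq j}\sum_k c_{ik}\,\lambda_{ik}(x_i)^{q^{j-i}}
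  \qquad (j\in S)
\end{equation}
define a functorial bijection $\prod_{i\in S}(\m^i\tn_RA)\to W_S(A)$. Thus
$W_S$ is represented by the flat $R$-algebra
$\Lambda_S=\Sym\big(\bigoplus_{i\in S}\Hom_R(\m^i,R)\big)$.
\end{proposition}

When $R=\bZ$, $E=\{p\bZ\}$, and $p^i$ is the chosen basis of $p^i\bZ$, these
are Witt's polynomials.

\begin{proof}
The vector $(w_j(x))_{j\in S}$ is the image of
$\sum_{i,k}v_i(c_{ik},\lambda_{ik}(x_i))$, so it lies in $W_S(A)$
by~\ref{lem:vectors}(a). We prove bijectivity by induction on $S$, the empty
case being trivial. Let $n\in S$ be maximal and put $S'=S\setminus\{n\}$. The
component $x_n$ occurs only in $w_n(x)$, to which it contributes its image in
$A$. Given $a\in W(A)$, there is by induction a unique family $(x_i)_{i\in S'}$
such that $v=\sum_{i\in S'}\sum_kv_i(c_{ik},\lambda_{ik}(x_i))$ agrees with $a$
on $S'$. By \ref{lem:vectors}(b) applied to $a-v$, and by $E$-flatness,
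$a_n-v_n$ is the image of a unique $x_n\in\m^n\tn_RA$.
\end{proof}

\subsection{} \emph{Remark.}
The definition in \ref{sub:definition} is the one in the introduction
of~\cite{Borger}. Section 2 of that paper specifies the representing algebra
for $S=[0,n]$ as $\Lambda\cap K[w_i\mid i\in S]$, where $K=R[1/E]$ and
$\Lambda\subseteq K[w_i\mid i\in\nset]$ represents $W$. The two agree. Indeed,
the surjection $W\to W_S$ gives a map $\iota\colon\Lambda_S\to\Lambda$, and
lifting the universal element of $W_S(\Lambda_S)$ gives a retraction $\rho$. By
(\ref{eq:witt}), $\iota$ identifies $K\tn_R\Lambda_S$ with
$K[w_i\mid i\in S]$. So the intersection contains $\iota(\Lambda_S)$ and is
fixed pointwise by $\iota\rho$.

\begin{proposition}\label{pro:last-component}
Let $n$ be a maximal element of a truncation set $S$, let
$S'=S\setminus\{n\}$, and let $A$ be any $R$-algebra.
\begin{enumerate}
\item There is a functorial exact sequence
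  \[
    0\longrightarrow\m^n\tn_RA\xrightarrow{\ V\ }W_S(A)
    \longrightarrow W_{S'}(A)\longrightarrow0 .
  \]
\item For $x\in W_S(A)$ and $y\in\m^n\tn_RA$, we have $xV(y)=V(w_n(x)y)$, and
  $w_n(V(y))$ is the image of $y$ in $A$.
\item If $n_\alpha>0$, then
  $w_n(x)\equiv w_{n-\alpha}(x)^{q_\alpha}\bmod\m_\alpha A$ for all
  $x\in W_S(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\ref{pro:components}, we have $W_S(A)=\prod_{i\in S}(\m^i\tn_RA)$ as a set,
for every $A$. The ghost components are given by (\ref{eq:witt}), the zero
element is the zero vector, and restriction to $S'$ forgets $x_n$. Let $V(y)$
have $n$-th component $y$ and all other components $0$. Then $w_j(V(y))=0$ for
$j\in S'$, and $w_n(V(y))$ is the image of $y$.

It remains to prove the additivity of $V$, the formula for $xV(y)$, and (c).
Each can be checked in its universal case, where $A$ is the symmetric algebra
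of a projective module and hence is flat. There $W_S(A)\subseteq A^S$. The
first two statements are then clear on ghost components, and the third follows
from~(\ref{eq:frobenius}).
\end{proof}

\section{Some general gluing}

This section proves the main lemma. Witt vectors play no part in it.

\subsection{}\label{sub:etale} \emph{\'Etale algebras.}
Write $\Et(D)$ for the category of \'etale algebras over a ring $D$. \'Etale
algebras are finitely presented, flat, and stable under base change
(\cite{Stacks}, tag 00U2). We use three further standard facts.
\begin{enumerate}
\item \emph{The Jacobian criterion.} An algebra $C=D[X_1,\dots,X_r]/K$ is
  \'etale over $D$ if and only if the ideal $K$ is finitely generated and the
  gradient map
  \[
    K/K^2\longrightarrow C^r,\qquad
    g\mapsto(\partial g/\partial X_1,\dots,\partial g/\partial X_r)
  \]
  is bijective. (This is the definition in \cite{Stacks}, tag 00U1. It is
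  independent of the presentation by tags 00R2 and 00S1.)
\item A map $C\to C'$ of \'etale $D$-algebras is an isomorphism if, for every
  map from $D$ to an algebraically closed field $k$, the induced map
  $\Hom_D(C',k)\to\Hom_D(C,k)$ on $D$-algebra maps is bijective. (On spectra it
  is \'etale, radicial, and surjective; see \cite{EGA}, 17.3.4 and 17.9.1.)
\item If $N\subseteq D$ is an ideal of nilpotent elements, then base change
  $\Et(D)\to\Et(D/N)$ is an equivalence (\cite{EGA}, 18.1.2, and
  \cite{Stacks}, tag 04D1).
\end{enumerate}
The last of these is not needed for theorem B.

\subsection{}\label{sub:conductor} \emph{Conductors.}
Let $w\colon P\to A$ be a ring map. By a \emph{conductor} for $w$ we mean an
ideal $I\subseteq P$ together with an $A$-module structure on its additive
group such that
\[
  xy=w(x)\cdot y \quad\text{and}\quad w(a\cdot y)=a\,w(y)
  \qquad(x\in P,\ y\in I,\ a\in A).
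\]
We do not require $w$ to be injective on $I$. The image $J=w(I)$ is an ideal of
$A$. Put $P'=P/I$ and $\bar A=A/J$, and let $\bar w\colon P'\to\bar A$ be the
induced map.

For example, \ref{pro:last-component}(a)--(b) say that $I=\m^n\tn_RA$ is a
conductor for the map $w_n\colon W_S(A)\to A$, with $P'=W_{S'}(A)$ and
$\bar A=A/\m^nA$.

\begin{lemma}\label{lem:main}
Consider a commutative square of rings
\[
  \xymatrix{Q\ar[r]^{w} & B\\ P\ar[r]^{w}\ar[u] & A\ar[u]}
\]
with conductors $I\subseteq P$ and $H\subseteq Q$ for its rows, such that
$P\to Q$ restricts to an $A$-linear map $I\to H$. Put $Q'=Q/H$ and
$\bar B=B/w(H)$. Assume that
\begin{enumerate}
\item $A\to B$ and $P'\to Q'$ are \'etale,
\item $I\tn_AB\to H$ is bijective, and
\item $\bar A\tn_{P'}Q'\to\bar B$ is bijective.
\end{enumerate}
Then $P\to Q$ is \'etale, and the maps $P'\tn_PQ\to Q'$ and $A\tn_PQ\to B$ are
bijective.
\end{lemma}

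\begin{proof}
\emph{Step 1: generators.}
By (b), we have $JB=w(H)\subseteq w(Q)$. By (c), the image of $Q$ spans
$\bar B=B/JB$ over $A$. Hence $w(Q)$ spans $B$ over $A$. By (a), we can
therefore choose $t_1,\dots,t_r\in Q$ whose images generate both the
$A$-algebra $B$ and the $P'$-algebra $Q'$. Write $X=(X_1,\dots,X_r)$, and let
\[
  K\subseteq P[X],\qquad K'\subseteq P'[X],\qquad L\subseteq A[X]
\]
be the ideals of relations among these elements in $Q$, $Q'$, and $B$.

The ideal $I[X]=I\tn_AA[X]$ is a conductor for $w\colon P[X]\to A[X]$. By (b),
evaluation at the $t_k$ gives a commutative diagram with exact rows
\[
  \xymatrix{
  0\ar[r] & I\tn_AA[X]\ar[r]\ar[d] & P[X]\ar[r]\ar[d] & P'[X]\ar[r]\ar[d] & 0\\
  0\ar[r] & I\tn_AB\ar[r] & Q\ar[r] & Q'\ar[r] & 0.}
\]
The left map is induced by $A[X]\to B$, because $Q$ acts on $H$ through $w$.
The outer maps are surjective. So $H=IQ$, which says that $P'\tn_PQ=Q'$. By the
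snake lemma, $Q=P[X]/K$, and the sequence
\begin{equation}\label{eq:relations}
  I\tn_AL\longrightarrow K\longrightarrow K'\longrightarrow0
\end{equation}
is exact. The image of its first map is the submodule $L\cdot I$ of $I[X]$.

\emph{Step 2: relations.}
For an ideal $M\subseteq P[X]$, let $M^e$ be the $A$-span of $w(M)$. This is
the ideal of $A[X]$ generated by $w(M)$. Since $I$ is an $A$-module and $P[X]$
acts on $I[X]$ through $w$, we have
\begin{equation}\label{eq:absorb}
  M^e\cdot I=MI\subseteq M .
\end{equation}

We claim that $K^e=L$. Clearly $K^e\subseteq L$. By (c) and the surjectivity of
$K\to K'$, the image of $K$ generates the kernel of $\bar A[X]\to\bar B$. Hence
$L=K^e+(L\cap J[X])$. But $B=A[X]/L$ is flat over $A$, and so
\[
  L\cap J[X]=JL=w(L\cdot I)\subseteq w(K).
\]
This proves the claim, which says that $A\tn_PQ=B$.

The ideals $K'$ and $L$ are finitely generated, by (a). So there is a finitely
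generated ideal $M\subseteq K$ which maps onto $K'$ and satisfies $M^e=L$. By
(\ref{eq:absorb}) it contains $L\cdot I$, and so by (\ref{eq:relations}) it
equals $K$. Thus $K$ is finitely generated.

\emph{Step 3: the Jacobian.}
Taking $M=K^2$ in (\ref{eq:absorb}) gives $L^2\cdot I\subseteq K^2$. So
(\ref{eq:relations}) induces the upper row of the following diagram, in which
the rows are exact and the vertical maps are the gradient maps:
\[
  \xymatrix{
  & I\tn_A(L/L^2)\ar[r]\ar[d] & K/K^2\ar[r]\ar[d] & K'/K'^2\ar[r]\ar[d] & 0\\
  0\ar[r] & I\tn_AB^r\ar[r] & Q^r\ar[r] & Q'^r\ar[r] & 0.}
\]
It commutes because
$\partial(g\cdot y)/\partial X_k=(\partial g/\partial X_k)\cdot y$ for
$g\in A[X]$ and $y\in I$. The outer maps are bijective by (a) and the Jacobian
criterion. By the snake lemma the middle one is too, and so $Q$ is \'etale
over $P$.
\end{proof}

\section{Ghost gluing}

We return to the notation of~\ref{sub:notation}. Theorem A is the case
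$E=\{\m\}$, $S=[0,n]$ of the following result. The fiber product of categories
in it is the category of triples $(Q',B,\varphi)$, as in the introduction.

\begin{theorem}\label{thm:gluing}
Let $n$ be a maximal element of a truncation set $S$, let
$S'=S\setminus\{n\}$, and let $A$ be an $R$-algebra. Then base change
\[
  \Et(W_S(A))\longrightarrow\Et(W_{S'}(A))\times_{\Et(A/\m^nA)}\Et(A)
\]
is an equivalence. If $A$ is $E$-flat, then
$(Q',B,\varphi)\mapsto Q'\times_{B/\m^nB}B$ is a quasi-inverse.
\end{theorem}

\begin{proof}
Use the notation of~\ref{sub:conductor}, with $P=W_S(A)$ and $w=w_n$. The ideal
$N=I\cap\ker w$ is a sub-$A$-module of $I$, and it vanishes if $A$ is $E$-flat.
In any case $N^2\subseteq w(N)\cdot I=0$. Replacing $P$ and $I$ by $P/N$ and
$I/N$ does not change $P'$ or $\bar A$, and by \ref{sub:etale}(c) it does not
change $\Et(P)$. So we may assume that $w$ maps $I$ bijectively to $J$. We show
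that the fiber product is then a quasi-inverse.

The assumption implies that $P=P'\times_{\bar A}A$. An \'etale $P$-algebra is
flat, and so it is likewise the fiber product of its base changes.

Conversely, given $(Q',B,\varphi)$, put $Q=Q'\times_{B/JB}B$. The projection
$Q\to Q'$ is surjective, and its kernel $H=JB$ is a conductor for the
projection $Q\to B$. Hypotheses (a) and (c) of \ref{lem:main} are given, and
(b) holds because $I\cong J$ and $B$ is flat over $A$. Therefore $Q$ is \'etale
over $P$, and the projections identify its base changes with $Q'$ and $B$.
These identifications are compatible with $\varphi$ by the definition of $Q$.
\end{proof}

The theorem can be restated in the language of descent, as in~\cite{Borger},
8.3. We will not use this form.

\begin{corollary}\label{cor:descent}
Suppose $E=\{\m\}$ and $S=[0,n]$, with $n\geq1$. Then the map
$W_S(A)\to W_{S'}(A)\times A$ satisfies effective descent for \'etale algebras,
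and descent data along it are equivalent to gluing data over $A/\m^nA$.
\end{corollary}

\begin{proof}
Put $P=W_S(A)$. The equivalence of \ref{thm:gluing} factors through the
category of descent data, by the faithful functor that restricts a descent
datum to the factor $P'\tn_PA=\bar A$ of $(P'\times A)\tn_P(P'\times A)$. It is
enough to show that this functor is full. A descent datum is the identity on
the diagonal and is inverted by exchanging the two tensor factors. So a map
that respects descent data over $P'\tn_PA$ also does so over $A\tn_PP'$, over
$P'\tn_PP'=P'$, and over the quotient $A$ of $A\tn_PA$.

By \ref{sub:etale}(c), it remains to see that the kernel of $A\tn_PA\to A$
consists of nilpotent elements. Equivalently, two maps $x,y$ from $A$ to a
field are equal if $xw_n=yw_n$. Such maps agree on $R$. If some $c\in\m^n$ has
nonzero image, then $x=y$ because the image of $w_n$ contains $cA$. Otherwise
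$\m$ maps to zero, and iterating \ref{pro:last-component}(c) gives
$(xw_0)^{q^n}=(yw_0)^{q^n}$. Then $x=y$ because $q$ is a power of the
characteristic and $w_0$ is surjective.
\end{proof}

\section{$W_S$ and \'etale maps}

In this section $E$ is arbitrary. Theorem B is the case $S=[0,n]$ of the first
assertion below. The second assertion is what drives the induction.

\begin{theorem}\label{thm:etale}
Let $A\to B$ be an \'etale map of $R$-algebras, and let $S$ be a truncation
set. Then $W_S(A)\to W_S(B)$ is \'etale, and for each $i\in S$ the square
\begin{equation}\label{eq:ghost-square}
  \vcenter{\xymatrix{
  W_S(B)\ar[r]^-{w_i} & B\\ W_S(A)\ar[r]^-{w_i}\ar[u] & A\ar[u]}}
\end{equation}
is cocartesian.
\end{theorem}

\begin{proof}
We use induction on $S$. If $S$ is empty, both Witt vector rings are zero.
Otherwise, let $n\in S$ be maximal and put $S'=S\setminus\{n\}$. We apply
\ref{lem:main} to the square (\ref{eq:ghost-square}) with $i=n$ and the
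conductors $I=\m^n\tn_RA$ and $H=\m^n\tn_RB$. Then $P'=W_{S'}(A)$ and
$Q'=W_{S'}(B)$. Hypothesis (a) holds by induction, and (b) is clear.

The map in (c) is a map of \'etale $A/\m^nA$-algebras, so we can use
\ref{sub:etale}(b). Let $x\colon A\to k$ be a map to an algebraically closed
field which kills $\m^n$. Write $\Hom_x(B,k)$ for the set of ring maps $B\to k$
extending $x$, and similarly for $Q'$. We must show that
\begin{equation}\label{eq:points}
  \Hom_x(B,k)\longrightarrow\Hom_{x\bar w}(Q',k),\qquad y\mapsto y\bar w
\end{equation}
is bijective. The map $x$ kills $\m_\alpha$ for some $\alpha$ with
$n_\alpha>0$, and so the $q_\alpha$-th power map $F$ is an automorphism of $k$.
Put $u=w_{n-\alpha}$, which is defined on $P'$ and $Q'$ because
$n-\alpha\in S'$. By \ref{pro:last-component}(c), we have $x\bar w=Fxu$ and
$y\bar w=Fyu$. So (\ref{eq:points}) is the composition
\[
  \Hom_x(B,k)\xrightarrow{\ y\mapsto yu\ }\Hom_{xu}(Q',k)
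  \xrightarrow{\ z\mapsto Fz\ }\Hom_{Fxu}(Q',k).
\]
The first map is bijective because, by induction, the square
(\ref{eq:ghost-square}) for $S'$ and $n-\alpha$ is cocartesian. The second is
bijective because $F$ is. This proves (c).

The lemma now shows that $W_S(A)\to W_S(B)$ is \'etale and that
(\ref{eq:ghost-square}) is cocartesian for $i=n$. It also gives
$W_{S'}(A)\tn_{W_S(A)}W_S(B)=W_{S'}(B)$. For $i\in S'$, the map $w_i$ factors
through $W_{S'}$, and so the remaining squares are cocartesian by induction.
\end{proof}

\begin{corollary}\label{cor:base-change}
In the situation of \ref{thm:etale}, the map
\[
  W_S(B)\tn_{W_S(A)}W_S(C)\longrightarrow W_S(B\tn_AC)
\]
is an isomorphism for every $A$-algebra $C$.
\end{corollary}

For $S=[0,n]$, this is \cite{Borger}, 9.4.

\begin{proof}
We use induction on $S$, with $n$ and $S'$ as above. Apply the exact functor
$W_S(B)\tn_{W_S(A)}-$ to the sequence \ref{pro:last-component}(a) for $C$, and
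map the result to the same sequence for $B\tn_AC$. The ring $W_S(A)$ acts on
$\m^n\tn_RC$ through $w_n$, so by \ref{thm:etale} the left term becomes
$\m^n\tn_R(B\tn_AC)$. By the last paragraph of the proof of \ref{thm:etale},
the right term becomes $W_{S'}(B)\tn_{W_{S'}(A)}W_{S'}(C)$, which is
$W_{S'}(B\tn_AC)$ by induction. The five lemma completes the proof.
\end{proof}

\end{document}
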